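\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\vp}{\varphi}

\title{Sharp Bounds for Triangle-free Subgraphs of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T^r$ be the $r$-uniform loose triangle. We prove that every triple system $G$ of maximum degree $\Delta$ has a $T^3$-free subgraph with at least
\[ \frac{e(G)}{18\sqrt{\Delta}} \]
edges. This is best possible up to the constant. It removes the $o(1)$ from the exponent in a theorem of Nie, Spiro and Verstra\"ete, and disproves their conjecture that a loss is necessary. For $4$-uniform hypergraphs we show that a loss is necessary: the optimal proportion is $\Delta^{-4/7}$ times a factor lying between two powers of the Ruzsa--Szemer\'edi density. In terms of the supersaturation function of $T^r$, we determine this proportion up to a constant factor. We do the same, in every uniformity, for hosts with restricted codegrees and for random hosts. The upper bounds come from a balanced supersaturation lemma with no logarithmic losses and the method of containers.
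\end{abstract}

\section{Introduction}

For $r$-uniform hypergraphs ($r$-graphs) $G$ and $F$, the \emph{relative Tur\'an number} $\ex(G,F)$ is the largest size of an $F$-free subgraph of $G$. The \emph{loose triangle} $T=T^r$ has three edges, any two of which share exactly one vertex, with no vertex in all three. We call the three shared vertices its \emph{cores}. Frankl and F\"uredi~\cite{FF} proved that $\ex(K_n^r,T^r)=\binom{n-1}{r-1}$ for $r\ge3$ and large $n$. We study sparser hosts.

Throughout, $r\ge3$ is fixed, $c$ and $C$ denote positive constants which depend only on $r$ and may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. The \emph{codegree} of a pair of vertices is the number of edges containing it, and a hypergraph is \emph{linear} if all codegrees are at most one.

\subsection{Hosts of bounded degree}

For integers $1\le D\le\Delta$, let $f_r(\Delta,D)$ be the infimum of $\ex(G,T^r)/e(G)$ over nonempty $r$-graphs with degrees at most $\Delta$ and codegrees at most $D$. Put $f_r(\Delta)=f_r(\Delta,\Delta)$. Nie, Spiro and Verstra\"ete~\cite{NSV} proved
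\begin{equation}\label{E-NSV}
f_r(\Delta)\ge\Delta^{-\frac{r-2}{r-1}-o(1)},
\end{equation}
and $f_r(\Delta)=O(\Delta^{-1/2})$, where for $r=3$ the upper bound comes from cliques. The $o(1)$ in \eqref{E-NSV} has a specific source. For $t\ge r$, let $\rho_r(t)t^2$ be the maximum number of edges in a linear $T^r$-free $r$-graph on $t$ vertices.

\begin{thm}[Ruzsa and Szemer\'edi~\cite{RS}; Erd\H os, Frankl and R\"odl~\cite{EFR}]\label{T-RS}
As $t\to\infty$, we have $\rho_r(t)\to0$ and $\rho_r(t)=t^{-o(1)}$.
\end{thm}

The proof of \eqref{E-NSV} loses a factor $\rho_r$, and Conjecture~1.4 of~\cite{NSV} asserts that some loss is unavoidable, namely that $f_3(\Delta)=o(\Delta^{-1/2})$. Our first theorem disproves this.

\begin{thm}\label{T-3}
If $G$ is a $3$-graph with maximum degree at most $\Delta$, then
\[ \ex(G,T^3)\ge\frac{e(G)}{18\sqrt\Delta}. \]
Consequently $f_3(\Delta)\asymp\Delta^{-1/2}$.
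\end{thm}

The argument extends to a bound which improves the exponent in \eqref{E-NSV} for each $r\ge4$.

\begin{prop}\label{P-All}
For every $r\ge3$, $f_r(\Delta)\ge c\Delta^{-1+\frac3{2r}}$.
\end{prop}

Our remaining results show where the Ruzsa--Szemer\'edi loss does occur, and measure it up to a constant factor. For an $r$-graph $J$ on $v$ vertices, let
\[ \alpha(J)=\frac{r!\,e(J)}{v^r},\qquad \beta(J)=\frac{\hom(T^r,J)}{v^{3r-3}}, \]
where a homomorphism sends every edge bijectively to an edge. For $N>0$ define
\[ \vp(N)=\vp_r(N)=\sup\{\alpha(J):\ \beta(J)\le\alpha(J)/N\}. \]
This is a form of the supersaturation function of $T^r$. It is known that $\vp_r(N)=N^{-\frac{r-2}{2r-3}+o(1)}$. For $r=3$ this is due to Fox, Sah, Sawhney, Stoner and Zhao~\cite{FSSSZ}, who also showed that the $o(1)$ is needed, and for general $r$ it is due to Nie and Spiro~\cite{NS}. The error term is polynomially equivalent to $\rho_r$:

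\begin{thm}\label{T-Phi}
For all integers $t\ge r$,
\[ c\,\rho_r(t)\le t^{r-2}\vp_r(t^{2r-3})\le C\rho_r(t)^{\frac1{2r-2}}. \]
\end{thm}

\begin{thm}\label{T-Codeg}
Let $1\le D\le\Delta$. Then
\[ f_3(\Delta,D)\asymp\Delta^{-1/2}+\vp_3(\Delta D). \]
For $r\ge4$ we have $f_r(\Delta,D)\ge c\,\vp_r(\Delta D)$, and
\[ f_r(\Delta,D)\asymp\vp_r(\Delta D)\qquad\text{whenever } D/\Delta\le\vp_r(\Delta D). \]
\end{thm}

The last condition holds for $D\le\Delta^{\frac{r-1}{3r-5}-\epsilon}$ when $\epsilon>0$ is fixed and $\Delta$ is large. In particular, the optimal proportion for linear hosts has order $\vp_r(\Delta)$ in every uniformity. For $r=4$ we need no restriction on codegrees.

\begin{thm}\label{T-4}
We have
\[ f_4(\Delta)\asymp\max_{1\le D\le\Delta}\min\{D/\Delta,\ \vp_4(\Delta D)\}. \]
For large $\Delta$ and $t=\lceil\Delta^{2/7}\rceil$,
\[ c\,\rho_4(t)\,\Delta^{-4/7}\le f_4(\Delta)\le C\rho_4(t)^{1/9}\Delta^{-4/7}. \]
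\end{thm}

Thus $f_4(\Delta)=o(\Delta^{-4/7})$, so the behavior conjectured in~\cite{NSV} for triple systems does occur for $4$-graphs.

\subsection{Random hosts}

Let $G^r_{n,p}$ be the binomial random $r$-graph. The value of $\ex(G^r_{n,p},T^r)$ was found up to a factor $n^{o(1)}$ in~\cite{NSV} for $r=3$, and by Nie~\cite{Nie} for all $r$. Nie's theorem already implies $f_4(\Delta)\le\Delta^{-4/7+o(1)}$. The upper bounds above need an estimate without even a logarithmic error, since Theorem~\ref{T-RS} gives no rate at which $\rho_r$ tends to zero. We write a.a.s.\ for ``with probability tending to one as $n\to\infty$''.

\begin{thm}\label{T-Random}
Let $n^{3/2-r}\le p\le1$, and put
\[ M=pn^{r-1}+p^{\frac1{2r-4}}n^2+pn^r\vp_r(p^2n^{2r-3}). \]
Then a.a.s.\ $\ex(G^r_{n,p},T^r)\asymp M$, and $\E[\ex(G^r_{n,p},T^r)]\le CM$ for large $n$. For $r\ge4$ the middle term of $M$ may be omitted.
\end{thm}

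For smaller $p$ with $pn^r\to\infty$, deleting an edge from each triangle shows that the order is $pn^r$. By Theorem~\ref{T-Phi}, if $p\to0$ and $pn^{3/2}\to\infty$, then a.a.s.\ $\ex(G^3_{n,p},T^3)=o(p^{1/3}n^2)$. This supports the suggestion in~\cite{NSV} that the subpolynomial loss in their lower bound for random hosts is real.

We often use two elementary facts. A random partition shows that every $r$-graph has an $r$-partite subgraph with at least an $r!/r^r$ proportion of its edges. In an $r$-partite $r$-graph, the cores of a copy of $T$ lie in three different parts. We denote the parts by $V_1,\dots,V_r$ and the vertex of an edge $e$ in $V_i$ by $e_i$. We identify a hypergraph with its edge set when convenient.

\section{Proofs of Theorem~\ref{T-3} and Proposition~\ref{P-All}}

Following Foucaud, Krivelevich and Perarnau~\cite{FKP}, the proof of \eqref{E-NSV} colors the vertices at random and keeps edges according to a template. There the template is linear and triangle-free, which forces the loss of $\rho_r$. Our template only asks that two of the vertices have the same color.

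\begin{lem}\label{L-Color}
Let $G$ be $r$-partite, and let $W$ be the number of ordered pairs of edges $(e,f)$ with $e\cap f=\{e_3\}$. For each integer $q\ge1$, there is a subgraph with at least $e(G)/q-W/q^3$ edges in which no copy of $T$ has its cores in $V_1,V_2,V_3$.
\end{lem}

\begin{proof}
Color $V_1\cup V_2$ uniformly at random with $q$ colors. Keep $e$ if $e_1$ and $e_2$ have the same color, and there is no edge $f$ with $e\cap f=\{e_3\}$ such that $f_1$ and $f_2$ both have this color. For each such pair $(e,f)$ the vertices $e_1,e_2,f_1,f_2$ are distinct, so they all have the same color with probability $q^{-3}$. The expected number of edges kept is therefore at least $e(G)/q-W/q^3$.

Suppose the kept edges contain a triangle with cores $x_i\in V_i$, $i=1,2,3$. The edge through $x_1$ and $x_2$ shows that these vertices have the same color. Let $e\ni x_1$ and $f\ni x_2$ be the other two edges. Then $e\cap f=\{x_3\}$, and $e_1,e_2,f_1,f_2$ all have that color. So $e$ was not kept, a contradiction.
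\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-3}]
Take a tripartite subgraph $G'$ with $e(G')\ge\frac29e(G)$. It has $W\le\Delta e(G')$. Lemma~\ref{L-Color} with $q=\lceil\sqrt{2\Delta}\rceil\le2\sqrt\Delta$ gives a $T$-free subgraph with at least $e(G')/(2q)\ge e(G)/(18\sqrt\Delta)$ edges. Cliques give the matching upper bound by~\cite{FF}.
\end{proof}

We next record the basic properties of $\vp$. The use of tensor products and homomorphism densities here follows Conlon, Lee and Sidorenko~\cite{CLS} and Nie and Spiro~\cite{NS}. Fix $\kappa$ with $\frac{r-2}{2r-3}<\kappa<\frac12$, say $\kappa=\frac{r-1}{2r-1}$.

\begin{lem}\label{L-Phi}
The function $\vp$ is nonincreasing, and the following hold.
\begin{itemize}
\item[(1)] Every homomorphism from $T$ to a linear $T$-free $r$-graph maps all three edges to the same edge.
\item[(2)] $\vp(t^{2r-3})\ge c\,t^{2-r}\rho_r(t)$ for $t\ge r$. Hence $\vp(N)\ge c_\epsilon N^{-\frac{r-2}{2r-3}-\epsilon}$ for $N\ge1$ and $\epsilon>0$.
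\item[(3)] $\vp(N/x)\le Cx^\kappa\vp(N)$ for $N>0$ and $x\ge1$. In particular $\vp(N')\asymp\vp(N)$ if $N'\asymp N$.
\end{itemize}
\end{lem}

\begin{proof}
The images of the three cores are distinct, since any two cores lie in an edge. If the three image edges were distinct, linearity would make them a loose triangle. So two of them coincide. The third shares two images of cores with them, and so is the same edge. This proves (1).

By (1), a linear $T$-free $J$ on $t$ vertices has $\hom(T,J)\le r!^3e(J)$, that is, $\beta(J)\le r!^2t^{3-2r}\alpha(J)$. Thus $\vp(t^{2r-3}/r!^2)\ge t^{2-r}\rho_r(t)$, and in particular $\vp$ is positive.

The tensor product of $J$ and $J'$ has vertex set $V(J)\times V(J')$, and its edges are the $r$-sets whose two projections are edges. Both $\alpha$ and $\beta$ are multiplicative under this product, so $\vp(xy)\ge\vp(x)\vp(y)$. With Theorem~\ref{T-RS} this gives (2). Finally $\vp(N)\ge\vp(x)\vp(N/x)\ge cx^{-\kappa}\vp(N/x)$, which is (3).
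\end{proof}

Let $R(G)$ be the number of copies of $T$ in $G$. Map $V(G)$ to $V(J)$ uniformly at random, keep the edges mapped onto edges, and delete an edge from each surviving triangle. An edge survives with probability $\alpha(J)$ and a triangle with probability $\beta(J)$, so
\begin{equation}\label{E-Template}
\ex(G,T)\ge\alpha(J)e(G)-\beta(J)R(G).
\end{equation}
If $G$ has degrees at most $\Delta$ and codegrees at most $D$, then $R(G)\le r^3\Delta D\,e(G)$: choose an edge, a second edge meeting it, the two remaining cores, and an edge through those cores. Choosing $J$ nearly optimal for $\vp(2r^3\Delta D)$ in \eqref{E-Template} gives
\begin{equation}\label{E-Light}
f_r(\Delta,D)\ge c\,\vp(\Delta D).
\end{equation}

Pairs of large codegree can be handled by restricting them to a matching, an idea of Spiro and Verstra\"ete~\cite{SV}.

\begin{proof}[Proof of Proposition~\ref{P-All}]
We may assume $G$ is $r$-partite. Put $z=\Delta^{1/(2r)}$; we must keep a proportion $cz^{3-2r}$ of the edges. Call a pair \emph{heavy} if its codegree is at least $\Delta/z^4$. A vertex forms at most $z^4$ heavy pairs with any one part. Pass to a subgraph $G_1$ with $m\ge c\,e(G)$ edges on which the graph $\Gamma=\{ij:e_ie_j\text{ is heavy}\}$ does not depend on $e$.

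Greedily choose disjoint edges $P_1,\dots,P_k$ of $\Gamma$, stopping as soon as the set $I$ of uncovered indices is independent or has size at most three. Put $s=|I|=r-2k\ge2$. For each $a$, select every heavy pair between the two parts indexed by $P_a$ independently with probability $w=1/(4rz^4)$. Let $G_2$ consist of those edges of $G_1$ whose $k$ pairs are all selected and meet no other selected pair. Then $\E[e(G_2)]\ge w^k(1-2kz^4w)m\ge w^km/2$. Two edges of $G_2$ sharing one vertex of a selected pair share both, so all cores of triangles of $G_2$ lie in parts indexed by $I$.

If $s=2$, then $G_2$ is $T$-free, and $w^k\asymp z^{4-2r}$ suffices.

If $s=3$, label $I=\{1,2,3\}$. In $G_2$ we have $\E[W]\le w^{2k}\Delta m\le z^6w^km$. Lemma~\ref{L-Color} with $q=\lceil2z^3\rceil$ keeps at least $w^km/(4q)\asymp z^{3-2r}m$ edges in expectation.

If $s\ge4$, then $I$ is independent, so $G_1$ has at most $r^3\Delta^2z^{-4}m$ triangles with cores in these parts. Each lies in $G_2$ with probability at most $w^{3k}$, so $\E[R(G_2)]\le r^3z^{4s-4}w^km$. Apply the argument for \eqref{E-Template} to the parts in $I$ only, with an $s$-uniform template. Each triangle restricts to a copy of $T^s$ on these parts, so we keep at least $c\,\vp_s(z^{4s-4})w^km$ edges in expectation. Since $(4s-4)(s-2)<(2s-3)^2$, Lemma~\ref{L-Phi}(2) shows that this is at least $cz^{3-2s-4k}m=cz^{3-2r}m$.
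\end{proof}

\section{Proof of Theorem~\ref{T-Phi}}

Making all degrees of a hypergraph nearly regular would cost logarithmic factors. Instead we use inequalities which hold at most edges individually.

Let $A$ be a nonempty $r$-partite $r$-graph on at most $n$ vertices. For $e\in A$ and $S\subseteq[r]$, put $e_S=\{e_i:i\in S\}$, and let $d_S=d_S(e)$ be the number of edges containing $e_S$. For $k\notin S$ put $\pi(k\mid S)=d_{S\cup\{k\}}/d_S\le 1$. Call $e$ \emph{typical} if
\begin{align}
d_{ij}&\ge\delta|A|/n^2&&\text{for all }i\ne j,\label{E-T1}\\
\pi(k\mid S)&\ge\delta\,\pi(k\mid I)&&\text{for all }k\text{ and all }I\subseteq S\subseteq[r]\setminus\{k\}.\label{E-T2}
\end{align}

\begin{lem}\label{L-Typical}
If $\delta=\delta(r)>0$ is small enough, then at least $\frac34|A|$ edges are typical.
\end{lem}

\begin{proof}
Each instance of \eqref{E-T1} fails for at most $\delta|A|$ edges. Let $X$ be a uniformly random edge. Given $X_S$, the expectation of $\pi(k\mid I)/\pi(k\mid S)$ is the sum of $\Pr[X_k=x\mid X_I]$ over the possible values $x$ of $X_k$, which is at most one. By Markov's inequality each instance of \eqref{E-T2} also fails for at most $\delta|A|$ edges. The number of instances depends only on $r$.
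\end{proof}

We fix this $\delta$ from now on.

\begin{proof}[Proof of Theorem~\ref{T-Phi}]
The lower bound is Lemma~\ref{L-Phi}(2). For the upper bound we may assume $t$ is large. Put $N=t^{2r-3}$, and take $J$ on $n$ vertices with $\alpha=\alpha(J)\ge\vp(N)/2$ and $\beta(J)\le\alpha/N$. Write $\sigma=\alpha t^{r-2}$, so that $\sigma\ge t^{-o(1)}$. We must show $\rho_r(t)\ge c\sigma^{2r-2}$.

Let $A\subseteq J$ be $r$-partite with $|A|\ge c\alpha n^r$. For distinct $i,j,k$, a triple $e_{ijk}$ together with an edge through each of its pairs gives a homomorphism from $T$. Hence
\[ \sum_{e\in A}\frac{d_{ij}d_{ik}d_{jk}}{d_{ijk}}\le\hom(T,J)\le C|A|\frac{n^{2r-3}}N. \]
So there is a set $A^*$ of at least $|A|/2$ typical edges at which all these ratios are at most $Cn^{2r-3}/N$. Let $e\in A^*$, let $i,j\in S$ be distinct, and let $k\notin S$. By \eqref{E-T2} and then \eqref{E-T1},
\[ \pi(k\mid S)\ge\delta\frac{d_{ijk}}{d_{ij}}\ge c\frac{d_{ik}d_{jk}N}{n^{2r-3}}\ge\frac un,\qquad\text{where }u=c_1\alpha^2N=c_1\sigma^2t \]
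and $c_1=c_1(r)>0$. In particular $u\le n$. As $d_{[r]}=1$, multiplying these inequalities gives
\begin{equation}\label{E-dS}
d_S\le(n/u)^{r-|S|}\qquad\text{for }|S|\ge2.
\end{equation}
For $|S|=2$, comparison with \eqref{E-T1} yields $\alpha u^{r-2}\le C$, that is, $\sigma\le C$.

Let $s=\lfloor\epsilon u\rfloor$ for a small constant $\epsilon=\epsilon(r)>0$. Then $r\le s\le C\epsilon t\le t/r$. Choose a uniformly random set $U$ of $s$ vertices. The expected number of edges of $A^*$ in $U$ is at least $c\alpha s^r$. Given that $e\in A^*$ lies in $U$, the expected number of other edges of $A$ in $U$ sharing two or more vertices with $e$ is at most $2^r\epsilon$, by \eqref{E-dS}. The expected number of triangles in $U$ is at most $\beta(J)s^{3r-3}\le\alpha s^r(s/t)^{2r-3}$. For small $\epsilon$, deletion leaves a linear $T$-free $r$-graph with at least $c\alpha s^r$ edges. Thus
\[ \rho_r(s)\ge c\alpha s^{r-2}=c\sigma(s/t)^{r-2}\ge c\sigma^{2r-3}. \]

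It remains to pass from $s$ to $t$. Given two $r$-partite linear $T$-free $r$-graphs, form an $r$-graph with one edge $\{(e_i,f_i):i\in[r]\}$ for each edge $e$ of the first and $f$ of the second. It is linear, and it is $T$-free by Lemma~\ref{L-Phi}(1). With $s'=\lfloor t/s\rfloor\ge r$ this shows $\rho_r(t)\ge c\rho_r(s)\rho_r(s')$. By Theorem~\ref{T-RS}, $\rho_r(s')\ge c(s')^{-1/2}\ge c\sigma$, which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T-Random}: Lower Bound}

Let $G=G^r_{n,p}$, $Z=\ex(G,T)$ and $N=p^2n^{2r-3}\ge1$. We treat the three terms of $M$ separately.

The edges through a fixed vertex are $T$-free, and $pn^{r-1}\ge n^{1/2}$, so a.a.s.\ $Z\ge cpn^{r-1}$.

Since $\E[R(G)]\le Npn^r$, taking expectations in \eqref{E-Template}, with $J$ nearly optimal for $\vp(CN)$, gives
\begin{equation}\label{E-Mean}
\E[Z]\ge cpn^r\vp(N)\ge cpn^rN^{-1/2}=cn^{3/2}.
\end{equation}
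Deleting an edge lowers $Z$ by at most one, and can lower it only if the edge belongs to a fixed largest $T$-free subgraph. The Efron--Stein inequality (see~\cite{BLM}) therefore gives
\[ \mathrm{Var}(Z)\le\E\sum_{e\in G}\bigl(Z-\ex(G-e,T)\bigr)^2\le\E[Z]. \]
By Chebyshev's inequality, a.a.s.\ $Z\ge\E[Z]/2$.

For $r=3$, a.a.s.\ $G$ has at least $cpn^3$ edges and maximum degree at most $pn^2$, so Theorem~\ref{T-3} gives $Z\ge cp^{1/2}n^2$. For $r\ge4$ the middle term of $M$ is dominated by the others. Indeed, if $p\ge n^{-1/2}$ then $pn^{r-1}\ge n^2$. If $p<n^{-1/2}$, then Lemma~\ref{L-Phi}(2) gives
\[ pn^r\vp(N)\ge p^{\frac1{2r-3}}n^{2-o(1)}\ge p^{\frac1{2r-4}}n^2 \]
for large $n$. \qed

\section{Containers}

For a $3$-graph $\HH$, let $\Delta_j(\HH)$ be the largest number of edges containing a set of $j$ vertices. We use the container lemma in the following form; see also Saxton and Thomason~\cite{ST}.

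\begin{lem}[Balogh, Morris and Samotij~\cite{BMS}]\label{L-Cont}
For every $K>0$ there is $\zeta\in(0,1)$ with the following property. Suppose $\HH$ is a nonempty $3$-graph, $1/v(\HH)\le\tau<1$, and
\[ \Delta_j(\HH)\le K\tau^{j-1}e(\HH)/v(\HH)\qquad(j=1,2,3). \]
Then one can assign to each $U\subseteq V(\HH)$ a set $g(U)\subseteq V(\HH)$ with $|g(U)|\le(1-\zeta)v(\HH)$, so that every independent set $I$ satisfies $U\subseteq I\subseteq U\cup g(U)$ for some $U$ with $|U|\le4\tau v(\HH)$.
\end{lem}

The next lemma is the main step. It splits according to codegrees, as do Mubayi and Yepremyan~\cite{MY} and Nie~\cite{Nie}. When codegrees are small, the definition of $\vp$ supplies the triangles. Otherwise we grow them from the pairs of an auxiliary edge, in the spirit of Balogh, Narayanan and Skokan~\cite{BNS}. Put $\gamma=\frac{2r-5}{2r-4}$.

\begin{lem}\label{L-Super}
There is $K=K(r)$ such that the following holds. If $L\ge1$ and $A\subseteq K_n^r$ satisfies
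\begin{equation}\label{E-Size}
|A|\ge K\bigl(n^{r-1}+n^2L^\gamma+n^r\vp(n^{2r-3}/L^2)\bigr),
\end{equation}
then there is a family $\F$ of at least $L^2|A|/K$ copies of $T$ in $A$, with each edge in at most $KL^2$ members and each pair of edges in at most $KL$ members.
\end{lem}

\begin{proof}
The constants $c,C$ below do not depend on $K$. Take an $r$-partite $A_0\subseteq A$ with $|A_0|\ge c|A|$, and call a pair of vertices \emph{heavy} if its codegree in $A_0$ exceeds $L$.

\medskip
\noindent\emph{Case 1: the set $A_1$ of edges of $A_0$ with no heavy pair has size at least $|A_0|/2$.}
Let $\F$ be a maximal family of triangles in $A_1$ with each edge in at most $\lceil L^2\rceil$ members. Any two edges lie in at most $r^2L$ triangles of $A_1$, so it suffices to show $|\F|\ge L^2|A_1|/6$. Suppose not. Then the set $B$ of edges of $A_1$ in fewer than $\lceil L^2\rceil$ members has $|B|\ge|A_1|/2$.

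Put $N_0=n^{2r-3}/L^2$, and let $K_1=K_1(r)$ be large. Regard $B$ as an $r$-graph on $n$ vertices. If $K$ is large in terms of $K_1$, then \eqref{E-Size} and Lemma~\ref{L-Phi}(3) give $\alpha(B)>\vp(N_0/K_1)$. By the definition of $\vp$,
\[ \hom(T,B)>K_1L^2|B|. \]
In a homomorphism which is not injective, the images of some two edges share at least two vertices. Once the first of these is embedded, there are at most $CL$ ways to embed the second. There are then at most $CL$ ways to embed the third, as its two cores are already placed. So at most $CL^2|B|$ homomorphisms are not injective. For large $K_1$ it follows that $B$ contains at least $L^2|B|>|\F|$ triangles. One of them can be added to $\F$, a contradiction.

\medskip
\noindent\emph{Case 2: at least half of the edges of $A_0$ contain a heavy pair.}
After relabeling the parts, the set $A_1$ of edges $e\in A_0$ with $e_1e_2$ heavy has size at least $|A_0|/r^2$. There are at most $|A_1|/L$ such pairs $e_1e_2$. Repeatedly delete from $A_1$ all edges through one of these pairs if fewer than $L/4$ remain, and all edges through an $(r-1)$-set if fewer than $6r$ remain. This deletes at most $|A_1|/4+6rn^{r-1}\le|A_1|/2$ edges. Let $B$ be what is left. Taking all degrees in $B$, every edge has
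\[ d_{12}\ge L/4,\qquad d_S\ge6r\quad\text{for }|S|=r-1. \]
Call a triple of indices \emph{useful} for $e\in B$ if, for each of its orderings $i,j,k$,
\[ \text{(a)}\quad\frac{d_{ik}d_{jk}}{d_{ijk}}\ge L,\qquad\qquad\text{(b)}\quad\frac{d_{ij}d_{ik}d_{jk}}{d_{ijk}}\ge\frac{L^2}4. \]

We claim that every typical edge of $B$ has a useful triple. Suppose a typical edge has none, and put $b=\delta|B|/(n^2L)$. By \eqref{E-T1}, $d_{ij}\ge bL$ for all pairs. A failure of (a) gives $\pi(j\mid ik)>d_{jk}/L\ge b$, and a failure of (b) gives $\pi(j\mid ik)>4d_{ij}d_{jk}/L^2\ge b^2$. For the triple $\{1,2,3\}$, condition (a) for all orderings would imply (b), since $d_{12}\ge L/4$. So some ordering of this triple fails (a), and in particular $b<1$.

Starting from $S=[r]$, remove indices one at a time until two remain. At each step take a triple in $S$ and remove the index $j$ of a failing ordering, using $\{1,2,3\}$ and a failure of (a) at the first step. By \eqref{E-T2}, $\pi(j\mid S\setminus\{j\})$ is at least $\delta b$ at the first step, and at least $\delta b^2$ at each of the other $r-3$ steps. The product of these quantities is the reciprocal of the codegree of the final pair, so
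\[ \delta^{r-2}b^{2r-5}\le\frac1{bL}. \]
Thus $b\le CL^{-1/(2r-4)}$ and $|B|\le Cn^2L^\gamma$. This contradicts \eqref{E-Size} and proves the claim.

By Lemma~\ref{L-Typical}, some fixed triple $\{i,j,k\}$ is useful for at least $|B|/r^3$ edges. Choose $X\in B$ uniformly. Given $X$, choose $Y^{ij},Y^{ik},Y^{jk}$ independently and uniformly among the edges of $B$ containing $X_{ij},X_{ik},X_{jk}$ respectively. Each of these three edges is uniformly distributed on $B$.

They form a loose triangle unless two of them agree in a coordinate other than their common index. For $\ell\notin\{i,j\}$, the vertex $Y^{ij}_\ell$ is uniform on at least $6r$ vertices, even when conditioned on $X$ and all other coordinates of the three edges. The same holds for the other two edges. So, given $X$, each of the $3(r-1)$ unwanted agreements has probability at most $1/(6r)$. Let $\mathcal E$ be the event that $\{i,j,k\}$ is useful for $X$ and the three edges form a loose triangle. Then $\Pr[\mathcal E]\ge1/(2r^3)$.

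Any two of the three edges determine $X_{ijk}$, and hence the degrees in (a) and (b). Therefore
\[ \Pr[\mathcal E,\ Y^{ik}=f,\ Y^{jk}=f']\le\frac1{L|B|}, \]
because this probability is either zero or at most $\frac{d_{ijk}}{|B|}\cdot\frac1{d_{ik}d_{jk}}$ with (a) holding. In the same way, (b) bounds the probability by $4/(L^2|B|)$ when all three edges are prescribed. Summing over the roles of the edges, the probability that $\mathcal E$ occurs and the triangle contains a given edge, pair of edges or triple of edges is at most
\[ \frac3{|B|},\qquad\frac6{L|B|},\qquad\frac{24}{L^2|B|} \]
respectively.

Let $\F$ be a maximal family of triangles in $B$ with each edge in at most $\lceil L^2\rceil$ members and each pair of edges in at most $\lceil L\rceil$ members. At most $3|\F|/L^2$ edges and $3|\F|/L$ pairs attain these limits. Every triangle of $B$ contains one of them or belongs to $\F$. Hence
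\[ \frac1{2r^3}\le\Pr[\mathcal E]\le\frac{(9+18+24)|\F|}{L^2|B|}, \]
and $|\F|\ge cL^2|A|$, as required.
\end{proof}

We now iterate Lemma~\ref{L-Cont}. As in Morris and Saxton~\cite{MS}, the sizes of the sets $U$ will be dominated by a geometric series, so the number of rounds causes no loss.

\begin{proof}[Proof of Theorem~\ref{T-Random}: Upper Bound]
Let $n$ be large and $N=p^2n^{2r-3}$. Fix $\eta\in(0,1)$ with $(1+\eta)\gamma<1$ and $2\kappa(1+\eta)<1$. For $A\subseteq K^r_n$ put $\lambda=\lambda(A)=p|A|/M$, so that
\[ |A|=\lambda\bigl(n^{r-1}+n^2p^{-\gamma}+n^r\vp(N)\bigr). \]
Suppose $\lambda\ge\lambda_0$ for a large constant $\lambda_0=\lambda_0(r)\ge4$, and take $L=\lambda^{1+\eta}/p$. Then
\[ L^\gamma=\lambda^{(1+\eta)\gamma}p^{-\gamma},\qquad \vp(n^{2r-3}/L^2)\le C\lambda^{2\kappa(1+\eta)}\vp(N), \]
the latter by Lemma~\ref{L-Phi}(3). Both exponents of $\lambda$ are less than one, so \eqref{E-Size} holds. View the family from Lemma~\ref{L-Super} as a $3$-graph on $A$. It satisfies the degree conditions of Lemma~\ref{L-Cont} with $\tau=1/L$ and constant $K^2$. Also $\tau|A|=M\lambda^{-\eta}\ge1$, since $\lambda\le n$ and $M\ge cn^{3/2}$ as in \eqref{E-Mean}.

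Build a rooted tree with root $K^r_n$. A node $A$ with $\lambda(A)<\lambda_0$ is a leaf. Any other node has a child $g(U)\setminus U$ for each $U\subseteq A$ with $|U|\le4M\lambda(A)^{-\eta}$. For every $T$-free $H\subseteq K_n^r$, applying Lemma~\ref{L-Cont} to $H\cap A$ at each node gives a path $A_1,\dots,A_{k+1}$ from the root to a leaf, with labels $U_1,\dots,U_k$, such that
\[ U_1\cup\dots\cup U_k\subseteq H\subseteq U_1\cup\dots\cup U_k\cup A_{k+1}. \]
Along any path to a leaf, the sets $U_1,\dots,U_k,A_{k+1}$ are pairwise disjoint. The numbers $\lambda_i=\lambda(A_i)$ satisfy $\lambda_{i+1}\le(1-\zeta)\lambda_i$ and $\lambda_k\ge\lambda_0$. Thus
\begin{equation}\label{E-Geom}
\sum_{i\le k}\lambda_i^{-\eta/2}\le C,\qquad\sum_{i\le k}|U_i|\le CM.
\end{equation}

For an internal node $A$, let $z(A)$ be the sum of $p^{|U|}$ over the labels of its children. With $x=4M\lambda^{-\eta}\le p|A|$,
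\[ z(A)\le\sum_{j\le x}\frac{(p|A|)^j}{j!}\le\Bigl(\frac{\mathrm e\,p|A|}{x}\Bigr)^x\le\exp(CM\lambda^{-\eta/2}). \]
The products $\prod_{i\le k}p^{|U_i|}/z(A_i)$ sum to one over the leaves. By \eqref{E-Geom}, there is therefore a constant $C_1$ with
\[ \sum_{\text{leaves}}p^{|U_1|+\dots+|U_k|}\le\exp(C_1M). \]
For a fixed leaf, $|G^r_{n,p}\cap A_{k+1}|$ is binomial with mean at most $\lambda_0M$. For a large constant $C_2$, it exceeds $C_2M$ with probability at most $\exp(-(C_1+1)M)$. This event is independent of the event $U_1\cup\dots\cup U_k\subseteq G^r_{n,p}$. By the union bound, with probability at least $1-\exp(-M)$ there is no leaf for which both occur. In that case \eqref{E-Geom} shows that every $T$-free subgraph has at most $CM$ edges. The bound on the expectation follows, since $n^r\exp(-M)\to0$.
\end{proof}

\section{Proofs of Theorems~\ref{T-Codeg} and~\ref{T-4}}

We may assume that $\Delta$ is large, since bounded values only affect the constants. Theorem~\ref{T-Phi} and Lemma~\ref{L-Phi}(3) give
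\begin{equation}\label{E-PhiUp}
\vp(N)\le CN^{-\frac{r-2}{2r-3}}\qquad(N\ge1).
\end{equation}

\begin{lem}\label{L-Host}
Let $1\le D\le\Delta^{\frac{r-2}{r-1}}$. Then $f_3(\Delta,D)\le C(\Delta^{-1/2}+\vp_3(\Delta D))$, and for $r\ge4$ we have $f_r(\Delta,D)\le C(D/\Delta+\vp_r(\Delta D))$.
\end{lem}

\begin{proof}
Take $n=\lfloor\Delta/D\rfloor$ and $p=2^{-r}Dn^{2-r}$. Then $n$ is large, $n^{3/2-r}\le p\le1$, and $p^2n^{2r-3}\asymp\Delta D$. Form $G$ from $G^r_{n,p}$ by deleting all edges containing a pair of codegree greater than $D$. The degrees of $G$ are at most $nD\le\Delta$. Given that an edge is present, Markov's inequality shows that it is deleted with probability at most $\binom r22^{-r}\le\frac12$. So $\E[e(G)]\ge cpn^r$, while $\E[\ex(G,T)]\le CM$ by Theorem~\ref{T-Random}. Some nonempty outcome therefore has $\ex(G,T)/e(G)\le CM/(pn^r)$.

For $r\ge4$ we have $M/(pn^r)\asymp1/n+\vp(\Delta D)$. For $r=3$ there is also the term $p^{-1/2}/n\asymp\Delta^{-1/2}$, which dominates $1/n$.
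\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Codeg}]
The lower bounds are \eqref{E-Light} and Theorem~\ref{T-3}. For $r=3$, Lemma~\ref{L-Host} gives the upper bound when $D\le\sqrt\Delta$. For larger $D$, apply it with $D_0=\lfloor\sqrt\Delta\rfloor$, noting that $f_3(\Delta,D)\le f_3(\Delta,D_0)$ and $\vp_3(\Delta D_0)\le C\Delta^{-1/2}$ by \eqref{E-PhiUp}. For $r\ge4$, the hypothesis and \eqref{E-PhiUp} give $D\le C\Delta^{\frac{r-1}{3r-5}}\le\Delta^{\frac{r-2}{r-1}}$, so Lemma~\ref{L-Host} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-4}]
For the lower bound, fix $D$ and assume that $G$ is $4$-partite. If at least half of the edges contain no pair of codegree greater than $D$, apply \eqref{E-Light} to those edges. Otherwise we may assume that $e_1e_2$ has codegree greater than $D$ for at least $e(G)/12$ edges $e$. These pairs form a bipartite graph of maximum degree at most $\Delta/D$, which splits into at most $\Delta/D$ matchings by K\H onig's theorem. Some matching has at least $De(G)/(12\Delta)$ edges of $G$ through its pairs. Among these edges, no vertex of $V_1\cup V_2$ can be a core, so they are $T$-free. Hence
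\[ f_4(\Delta)\ge c\min\{D/\Delta,\ \vp_4(\Delta D)\}. \]

Now let $D$ be the least positive integer with $D/\Delta\ge\vp_4(\Delta D)$. Since $\vp_4(\Delta)\ge c\Delta^{-1/2}$, we have $D\ge2$, and so $(D-1)/\Delta<\vp_4(\Delta(D-1))$. Three things follow. The maximum in the theorem is at least $D/(2\Delta)$. By Lemma~\ref{L-Phi}(3), $D/\Delta\asymp\vp_4(\Delta D)$. By \eqref{E-PhiUp}, $D\le C\Delta^{3/7}$. Lemma~\ref{L-Host} now gives $f_4(\Delta)\le CD/\Delta$. This proves the first assertion, and shows that $f_4(\Delta)\asymp D/\Delta$.

Write $D=y\Delta^{3/7}$ and $\sigma=t^2\vp_4(t^5)$. Then $y\le C$, $f_4(\Delta)\asymp y\Delta^{-4/7}$, and $y\asymp t^2\vp_4(yt^5)$. Monotonicity and Lemma~\ref{L-Phi}(3) give $c\sigma\le y\le Cy^{-1/2}\sigma$, so $c\sigma\le y\le C\sigma^{2/3}$. Finally, $c\rho_4(t)\le\sigma\le C\rho_4(t)^{1/6}$ by Theorem~\ref{T-Phi}.
\end{proof}

\section{Concluding Remarks}

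\begin{itemize}
\item In Theorem~\ref{T-3} the maximum degree can be replaced by the degeneracy. Suppose each edge of a $3$-graph $G$ is assigned to one of its vertices, with at most $d$ edges assigned to each vertex. In the random tripartition, keep only the crossing edges assigned to their vertex in $V_3$. These form a $2/27$ proportion in expectation, and each vertex of $V_3$ lies in at most $d$ of them. Lemma~\ref{L-Color} then gives $\ex(G,T^3)\ge e(G)/(54\sqrt d)$.

\item Our results do not determine the order of $f_r(\Delta)$ for $r\ge5$ when codegrees are unrestricted. For these $r$, Proposition~\ref{P-All} gives $f_r(\Delta)\ge c\Delta^{-1+\frac3{2r}}$, while Lemma~\ref{L-Host} and Theorem~\ref{T-Phi}, with $D$ slightly smaller than $\Delta^{\frac{r-1}{3r-5}}$, give $f_r(\Delta)=o(\Delta^{-\frac{2r-4}{3r-5}})$.

\item By Theorem~\ref{T-4}, estimating $\Delta^{4/7}f_4(\Delta)$ up to a constant power is equivalent to estimating $\rho_4$ up to a constant power. It would be interesting to know whether the lower bound in Theorem~\ref{T-Phi} is always of the right order. This would allow $\vp_r$ to be replaced by an explicit expression in $\rho_r$ throughout.
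\end{itemize}

\end{document}
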